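# A short proof of the explicit bound for solenoidal extensions in a box with an obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fragalà, Gazzola and Sperone proved an explicit bound for the Dirichlet norm of a divergence-free extension of boundary data in a square or cube containing an obstacle. We give a short, self-contained proof that uses only the Riesz representation theorem, Fourier analysis in $L^2$ and integration by parts. It replaces their constant $M$ by the smaller number $53L/(L-a)$.

## 1. The theorem and what is new

Let $d\in\{2,3\}$ and $Q=(-L,L)^d$. The obstacle $K$ is a compact Lipschitz domain contained in $P=(-a,a)\times(-b,b)$ if $d=2$, or in $P=(-a,a)\times(-b,b)\times(-c,c)$ if $d=3$. Here $L>a\ge b\ge c>0$. Put
$$\Omega=Q\setminus K,\qquad \delta=L-a .$$
We write $\|\cdot\|_X$ for the $L^2(X)$ norm, and omit $X$ when $X=\mathbb R^d$.

The boundary datum $h:\partial Q\to\mathbb R^d$ is continuous, belongs to $H^1$ on each face, and satisfies $\int_{\partial Q}h\cdot n=0$. If $d=3$, it also vanishes at the vertices of $Q$. Let $\Pi_i$ denote linear interpolation between two opposite faces:
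$$\Pi_i f=\frac{L+x_i}{2L}\,f|_{x_i=L}+\frac{L-x_i}{2L}\,f|_{x_i=-L}.$$
The field $A_1$ of [8] is the classical Coons interpolant
$$A_1=\sum_i\Pi_ih-\sum_{i<j}\Pi_i\Pi_jh .$$

The constant $M$ of [8] involves two explicit positive numbers. The set $Q\setminus\overline P$ is written there as the union of two sets of volume $\sigma_d$, whose intersection has volume $\gamma_d$. With $q=(\sigma_d/\delta^d)^{1/2}$,
$$M=2\sqrt{2\Big(1+\tfrac{8(L^2-ab)}{\gamma_2}\Big)}\,\Big[129.35+143.86q+45.36q^2+\tfrac{64L^2}{\delta^2}(13.79+7.28q)^2\Big]^{1/2}\qquad(d=2),$$
$$M=\sqrt{12\Big(1+\tfrac{16(L^3-abc)}{\gamma_3}\Big)}\,\Big[327.23+445.17q+153.85q^2+\tfrac{144L^2}{\delta^2}(22.4+15.79q)^2\Big]^{1/2}\qquad(d=3).$$
We need only the following consequence, obtained in both cases by dropping positive terms:
$$M\ \ge\ (312+164q)\,L/\delta. \tag{1}$$

The main theorem of [8] is the following. We use the statement and numbering of the arXiv version.

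**Theorem A** ([8, Theorem 2.1]). *There is $v_0\in H^1(\Omega)^d$ with $\operatorname{div}v_0=0$ in $\Omega$, $v_0=h$ on $\partial Q$ and $v_0=0$ on $\partial K$, such that*
$$\|\nabla v_0\|_\Omega\le\Gamma:=\frac{1+M}{\delta}\|A_1\|_Q+\|\nabla A_1\|_Q+M\|\operatorname{div}A_1\|_Q .\tag{2}$$
*Moreover, $\|\nabla v_0\|_\Omega$ is bounded in terms of $L,a,b,c$ and the $H^1$ norms of $h$ on the faces.*

We deduce it from a stronger statement.

**Theorem B.** *Let $M_*=53L/\delta$, and let $A\in H^1(Q)^d$ satisfy $\int_{\partial Q}A\cdot n=0$. There is $v\in H^1(Q)^d$ with $\operatorname{div}v=0$ in $Q$, $v=A$ on $\partial Q$ and $v=0$ on $(-a,a)^d$, such that*
$$\|\nabla v\|_Q\le\frac{1+M_*}{\delta}\|A\|_Q+\|\nabla A\|_Q+M_*\|\operatorname{div}A\|_Q .\tag{3}$$

By (1), $M_*<M/5$ for every choice of the parameters. In the planar example of [8], where $L=1$, $a=0.7$ and $b=0.5$, one has $M\approx1.4\cdot10^4$ and $M_*<177$.

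### Previous work

The difficulty is to solve $\operatorname{div}w=g$ in $H^1_0$ with an explicit bound $\|\nabla w\|\le C\|g\|$. The best such $C$ is the Bogovskii constant $C_B$ of the domain.

The proof in [8] covers $Q\setminus\overline P$ by two star-shaped domains, differently for $d=2$ and $d=3$, and splits $g$ between them. It then applies Bogovskii's integral formula [2], quotes Durán's estimates [6] for the resulting singular integrals, and evaluates norms of mollifiers numerically. Sperone [12] follows the same procedure, with the same constant. I know of no other proof of Theorem A. For related domains, see [3, Appendix C] for asymptotic estimates on cubical shells, and [9] for round annuli and a recent survey.

It is also known that the *improved Poincaré inequality*
$$\inf_{m\in\mathbb R}\|\psi-m\|_D\le\kappa\,\|\operatorname{dist}(\cdot,\partial D)\nabla\psi\|_D$$
implies a bound on $C_B(D)$. There are two routes.

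* Durán, Muschietti, Russ and Tchamitchian ([7]; see [6, §5]) obtain a solution in a weighted $L^2$ space by duality. They convert it into an $H^1_0$ solution with a Whitney decomposition and Bogovskii's theorem on each cube.
* Zsuppán [13, Lemma 3.4] bounds the Friedrichs–Velte constant for conjugate harmonic forms in terms of $\kappa$. The equivalence theorem of Costabel [4], which extends Costabel–Dauge [5], then gives $C_B^2\le1+4\kappa^2$ through the inf-sup condition. Kook and Vempala [11] use this route for convex bodies.

### What is new

1. Lemma 1 proves the known inequality $C_B^2\le1+4\kappa^2$ in one step. The solution of least weighted $L^2$ norm has its curl in $L^2$, so it already belongs to $H^1$. This needs no singular integrals, decompositions, conjugate harmonic forms or inf-sup theory. I have not seen this argument elsewhere.
2. We enlarge $P$ to the cube $(-a,a)^d$. On the remaining shell, the improved Poincaré inequality has an elementary proof with $\kappa=26L/\delta$.
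3. The resulting Theorem B allows any extension $A$, has a smaller constant, and has the optimal order in $L/\delta$.

Several ingredients are borrowed. The duality step is that of [7]. The curl of $\rho^2\nabla\psi$, with $\rho$ the distance to the boundary, is computed in [13], and such fields appear in Kondratiev and Oleinik's proof of Korn's inequality [10]. Deriving improved Poincaré inequalities from Hardy's inequality goes back to Boas and Straube [1]. Cutting off and then correcting the divergence is the standard scheme, also used in [8].

Sections 2–4 contain the whole proof and use none of the cited results. Section 5 contains complements.

## 2. Solving the divergence equation

For $d=2$, the curl and the cross product are the usual scalar ones.

**Lemma 1.** *Let $D\subset\mathbb R^d$ be bounded and open, and let $\rho$ be a $1$-Lipschitz function on $\mathbb R^d$ that vanishes outside $D$. Suppose that*
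$$\inf_{m\in\mathbb R}\|\psi-m\|_D\le\kappa\|\rho\nabla\psi\|\qquad\text{for all }\psi\in C^\infty(\mathbb R^d).\tag{4}$$
*Let $g\in L^2(\mathbb R^d)$ vanish outside $D$ and have integral zero. Then there is $w\in H^1(\mathbb R^d)^d$, vanishing outside $D$, with*
$$\operatorname{div}w=g,\qquad\|\nabla w\|^2\le(1+4\kappa^2)\|g\|^2 .$$

*Proof.* Let $H$ be the closure in $L^2(\mathbb R^d)^d$ of $\{\rho\nabla\psi:\psi\in C^\infty(\mathbb R^d)\}$. Since $\int g=0$, (4) gives
$$\Big|\int g\psi\Big|\le\kappa\|g\|\,\|\rho\nabla\psi\|.$$
So $\rho\nabla\psi\mapsto-\int g\psi$ is a well-defined bounded functional. By the Riesz theorem there is $F\in H$ with $\|F\|\le\kappa\|g\|$ and
$$\int\rho F\cdot\nabla\psi=-\int g\psi\qquad\text{for all }\psi\in C^\infty(\mathbb R^d).$$
Put $w=\rho F$. Then $w\in L^2$, $w$ vanishes outside $D$, and $\operatorname{div}w=g$ as distributions on $\mathbb R^d$.

Every $G\in H$ satisfies
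$$\operatorname{curl}(\rho G)=2\nabla\rho\times G$$
as distributions on $\mathbb R^d$. Indeed, for $G=\rho\nabla\psi$ this is the product rule for $\rho^2\nabla\psi$. The identity passes to $L^2$ limits because $\rho$ and $\nabla\rho$ are bounded. Taking $G=F$ gives $\|\operatorname{curl}w\|\le2\kappa\|g\|$.

Finally, $|\xi|^2|\hat w|^2=|\xi\cdot\hat w|^2+|\xi\times\hat w|^2$. By Plancherel's theorem, $w\in H^1(\mathbb R^d)^d$ and
$$\|\nabla w\|^2=\|\operatorname{div}w\|^2+\|\operatorname{curl}w\|^2\le(1+4\kappa^2)\|g\|^2.\qquad\blacksquare$$

## 3. The weighted Poincaré inequality on a cubical shell

Let $S=\partial[-1,1]^d$. We write $\nabla_\tau$ for the tangential gradient and $f_X$ for the mean of $f$ over $X$.

**Lemma 2.** *Every Lipschitz function $f$ on $S$ satisfies $\|f-f_S\|_S\le\frac32\|\nabla_\tau f\|_S$.*

*Proof.* For $i<j$, call the union of the four faces $\theta_i=\pm1$, $\theta_j=\pm1$ a *belt*. A belt $B$ is intrinsically a circle of length $8$ if $d=2$, and the product of this circle with $[-1,1]$ if $d=3$. A Fourier expansion around the belt, with cosines across it, gives Wirtinger's inequality
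$$\|f-f_B\|_B\le\tfrac4\pi\|\nabla_\tau f\|_B .$$
This settles $d=2$, where $S$ is a belt.

For $d=3$, any two points of $S$ lie in a common belt, and each face belongs to two belts. Also $|S|=24$ and $|B|=16$. The identity $|X|\,\|f-f_X\|_X^2=\frac12\iint_{X\times X}|f(\theta)-f(\theta')|^2$ therefore gives
$$24\,\|f-f_S\|_S^2\le\sum_B16\,\|f-f_B\|_B^2\le32\cdot\frac{16}{\pi^2}\,\|\nabla_\tau f\|_S^2\le54\,\|\nabla_\tau f\|_S^2.\qquad\blacksquare$$

From now on,
$$D=\{a<|x|_\infty<L\},\qquad \rho(x)=\big(\min\{|x|_\infty-a,\ L-|x|_\infty\}\big)_+ .$$
The function $\rho$ is $1$-Lipschitz and vanishes outside $D$.

**Lemma 3.** *For this $D$ and $\rho$, inequality (4) holds with $\kappa=26L/\delta$.*

*Proof.* By scaling, assume $L=1$. Write $x=r\theta$ with $a<r<1$ and $\theta\in S$, so that $dx=r^{d-1}dr\,d\theta$. Put $N=\|\rho\nabla\psi\|$.

*Step 1: a good slice.* The interval $[a+\delta/2,\,a+3\delta/4]$ has length $\delta/4$, and $\rho\ge\delta/4$ for $r$ in it. So it contains a point $s$ with
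$$\int_S|\nabla\psi(s\theta)|^2s^{d-1}\,d\theta\le(4/\delta)^3N^2 .$$
Let $f(\theta)=\psi(s\theta)$. Since $s^2\le s^{d-1}$, the left side is at least $\|\nabla_\tau f\|_S^2$. Regard $f$ also as a function on $D$ that is independent of $r$. By Lemma 2,
$$\|f-f_S\|_D^2\le\delta\,\|f-f_S\|_S^2\le\delta\cdot\tfrac94\,(4/\delta)^3N^2=(12N/\delta)^2.\tag{5}$$

*Step 2: Hardy's inequality along rays.* Define
$$W(r)=\int_a^rt^{d-1}dt\quad(r<s),\qquad W(r)=-\int_r^1t^{d-1}dt\quad(r>s).$$
For $r<s$ we have $|W|\le(r-a)r^{d-1}$ and $r-a\le3\rho$. For $r>s$ we have $|W|\le1-r=\rho$ and $r\ge1/2$. In both cases $|W|\le4\rho\,r^{d-1}$.

Fix $\theta$ and let $u(r)=\psi(r\theta)-\psi(s\theta)$. Integrate by parts on $(a,s)$ and on $(s,1)$. Since $W(a)=W(1)=u(s)=0$,
$$\int_a^1u^2r^{d-1}dr=-2\int_a^1Wuu'\,dr\le8\int_a^1|u|\,\rho|u'|\,r^{d-1}dr .$$
By Cauchy–Schwarz, $\int_a^1 u^2r^{d-1}dr\le64\int_a^1\rho^2|u'|^2r^{d-1}dr$. Now use $|u'|\le\sqrt3\,|\nabla\psi|$ and integrate over $\theta$:
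$$\|\psi-f\|_D\le8\sqrt3\,N\le14N.\tag{6}$$

By (5) and (6), $\|\psi-f_S\|_D\le(14+12/\delta)N\le26N/\delta$. $\blacksquare$

## 4. Proofs of the theorems

**Proof of Theorem B.** On $Q$, let $\phi=(|x|_\infty-a)_+/\delta$. Then $0\le\phi\le1$, $|\nabla\phi|\le1/\delta$, and $\phi=1$ on $\partial Q$. Put $g=\operatorname{div}(\phi A)$ in $Q$ and $g=0$ elsewhere. Then $g$ vanishes outside $D$, and $\int g=\int_{\partial Q}A\cdot n=0$. The product rule gives
$$\|g\|\le\|\operatorname{div}A\|_Q+\delta^{-1}\|A\|_Q,\qquad\|\nabla(\phi A)\|_Q\le\|\nabla A\|_Q+\delta^{-1}\|A\|_Q .$$

By Lemmas 1 and 3 there is $w\in H^1(\mathbb R^d)^d$, vanishing outside $D$, with $\operatorname{div}w=g$ and
$$\|\nabla w\|\le(1+52L/\delta)\|g\|\le M_*\|g\|.$$
Since $w$ vanishes outside $Q$, its trace on $\partial Q$ is zero. Hence $v=\phi A-w$ is divergence free in $Q$, equals $A$ on $\partial Q$, and vanishes on $(-a,a)^d$. The three displayed estimates give (3). $\blacksquare$

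**Proof of Theorem A.** The open cube $(-a,a)^d$ contains $K$. So Theorem B turns any $H^1$ extension $A$ of $h$ into an admissible field $v_0=v|_\Omega$. We use two extensions.

*The bound (2).* The field $A_1$ is continuous on $\overline Q$. To see that it extends $h$, extend $h$ to $\overline Q$ in any way. The operators $\Pi_i$ commute, and for $d=3$ the vertex condition gives $\Pi_1\Pi_2\Pi_3h=0$. Therefore
$$h-A_1=\prod_i(I-\Pi_i)\,h .$$
The factor $I-\Pi_i$ makes this vanish on the faces $x_i=\pm L$, so $A_1=h$ on $\partial Q$.

If $A_1\in H^1(Q)^d$, take $A=A_1$. Then (3) implies (2), because $M_*\le M$ by (1). Otherwise $\Gamma=+\infty$, and the field constructed next satisfies (2) trivially. This case can occur when $d=3$; see §5.3.

*The bound in terms of $h$.* Take $A(ty)=t\,h(y)$ for $y\in\partial Q$ and $0\le t\le1$. On the pyramid over the face $y_d=L$,
$$\partial_jA=\partial_jh(y)\quad(j<d),\qquad\partial_dA=\frac1L\Big(h(y)-\sum_{j<d}y_j\partial_jh(y)\Big).$$
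The other faces are analogous, so $|\nabla A|\le|h|/L+\sqrt d\,|\nabla_\tau h|$. The volume element is $dx=Lt^{d-1}dt\,dy$. Thus $A$ is in $H^1$ on each pyramid. Being continuous on $\overline Q$, it is in $H^1(Q)^d$, and
$$\|A\|_Q\le\tfrac12\sqrt L\,\|h\|_{\partial Q},\qquad\|\operatorname{div}A\|_Q\le\sqrt d\,\|\nabla A\|_Q\le\sqrt L\,\big(L^{-1}\|h\|_{\partial Q}+\sqrt3\,\|\nabla_\tau h\|_{\partial Q}\big).$$
Since $1+M_*\le54L/\delta$ and $54\sqrt3<94$, (3) gives
$$\|\nabla v_0\|_\Omega\le\frac{94\,L^{3/2}}{\delta}\Big(\frac{\|h\|_{\partial Q}}{\delta}+\|\nabla_\tau h\|_{\partial Q}\Big).\tag{7}$$

Among the fields constructed, one of least Dirichlet norm satisfies both (2) and (7). $\blacksquare$

## 5. Complements

Nothing in this section is needed for Theorems A and B.

### 5.1. The order $L/\delta$ in Theorem B is optimal

Suppose Theorem B holds with a number $\mu$ in place of $M_*$. For $A=\phi e_1$ it gives a field $v$ with
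$$\|\nabla v\|_Q\le2(1+\mu)|D|^{1/2}/\delta .$$
The divergence theorem for $x_1v$ gives $\int_Dv_1=|Q|$, that is, $\int_D(v_1-1)=(2a)^d$.

Also $v_1-1$ vanishes on $\partial Q$. Integrating along the normal to the nearest face gives $\|v_1-1\|_D\le\delta\|\nabla v\|_Q$. By Cauchy–Schwarz, $(2a)^d\le2(1+\mu)|D|$. Hence
$$1+\mu\ \ge\ \frac{a^d}{2(L^d-a^d)}\ \ge\ \frac1{2d}\Big(\frac aL\Big)^d\,\frac L\delta .$$

### 5.2. The Bogovskii constant of $Q\setminus\overline P$

The same method recovers the auxiliary result $C_B(Q\setminus\overline P)\le M$ of [8, Theorem 5.1]. Let $a_i$ be the half-sides of $P$, and put $\delta_i=L-a_i$ and $\bar\delta=\max_i\delta_i$. We show that
$$C_B(Q\setminus\overline P)\le77\,\frac L\delta\Big(\frac{\bar\delta}{\delta}\Big)^{1/2}\le M.\tag{8}$$

Let $L=1$. Parametrize $Q\setminus\overline P$ by $x_i=(a_i+t\delta_i)\theta_i$, with $0<t<1$ and $\theta\in S$. Then $t=\max_i(|x_i|-a_i)/\delta_i$, so the weight $\rho=\delta(\min\{t,1-t\})_+$ is $1$-Lipschitz.

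On the faces $\theta_i=\pm1$ the Jacobian is $J=\delta_i\prod_{j\ne i}(a_j+t\delta_j)$. It increases with $t$, is at most $\delta_i$, and is at least $\delta_i/4$ for $t\ge1/2$. We repeat the two steps of Lemma 3 with $N=\|\rho\nabla\psi\|$.

* Some $s\in[1/2,3/4]$ satisfies $\int_S|\nabla\psi(x(s,\theta))|^2d\theta\le256\,\delta^{-3}N^2$. For $f(\theta)=\psi(x(s,\theta))$, Lemma 2 gives $\|f-f_S\|_{Q\setminus P}\le24\,\bar\delta^{1/2}\delta^{-3/2}N$.
* Take $W=\int_0^tJ$ for $t<s$ and $W=-\int_t^1J$ for $t>s$. Then $|W|\le4\rho J/\delta$. Since $|\partial_tx|\le\sqrt3\,\bar\delta$, the same integration by parts gives $\|\psi-f\|_{Q\setminus P}\le14(\bar\delta/\delta)N$.

As $\delta\bar\delta\le1$, inequality (4) holds on $Q\setminus\overline P$ with $\kappa=38\,\bar\delta^{1/2}\delta^{-3/2}$. This domain is Lipschitz, so the field of Lemma 1 lies in $H^1_0$. That proves the first inequality in (8).

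For the second, note that $\sigma_d\ge\frac12|Q\setminus\overline P|\ge L^{d-1}\bar\delta$. Then (1) gives $M\ge164\,(L/\delta)^{3/2}(\bar\delta/\delta)^{1/2}$.

### 5.3. Why the second extension is needed

For $d=2$, the field $A_1$ is always in $H^1(Q)^2$. For $d=3$ the hypotheses on $h$ do not ensure this, contrary to the statement of [8, Theorem 3.1].

Let $\chi$ be smooth, equal to $1$ near the origin of $\mathbb R^2$, and supported in the disc of radius $L/2$. Put
$$u(t,z)=\chi(t,z)(t^2+z^2)^{1/8},\qquad h=u(2L-x_1-x_2,\,x_3)\,e_3\quad\text{on }\partial Q.$$
This datum is continuous, tangential, in $H^1$ on each face, and zero at the vertices. Here $A_1=\Pi_1h+\Pi_2h-\Pi_1\Pi_2h$. The first two terms are in $H^1(Q)^3$. The third is not, because near $x_3=0$ it is a nonzero polynomial in $x_1,x_2$ times $|x_3|^{1/4}e_3$.

For such data (2) gives no information, while (7) still gives a finite explicit bound. The bound (7) does not use the vertex condition.
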